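# The sharp order of the $d$-dimensional algebraic connectivity of complete bipartite graphs and blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung and Lew proved that $a_d(K_{n,m})\ge c_d\min\{n,m\}$ whenever $K_{n,m}$ is $d$-rigid, with a non-explicit $c_d>0$. We show that the best constant is $c_d=\Theta(d^{-2})$, and that $a_d(K_{n,n})=\Theta(n/d^2)$ throughout the rigid range. We extend the lower bound, in the optimal form $a_d(G)\ge c\,a_1(G)/d^2$, to every blow-up with parts of size at least $(d+1)^2$ and to every graph with $a_1(G)\ge Cd^2\log|V(G)|$.

## 1. Introduction

Throughout, $d\ge2$, $k=d+1$ and $N=\binom{d+1}2$. Unless stated otherwise, $c$ and $C$ are positive absolute constants.

For a graph $G=(V,E)$ and $p:V\to\mathbb R^d$, let $\theta_{uv}$ be the unit vector in the direction $p(u)-p(v)$, or $0$ if $p(u)=p(v)$. The *stiffness matrix* is the matrix of the quadratic form
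$$\mathcal E(w)=\sum_{uv\in E}\langle\theta_{uv},w_u-w_v\rangle^2$$
on fields $w:V\to\mathbb R^d$. Its $(N+1)$-st smallest eigenvalue is the *gap* of the framework $(G,p)$. The *$d$-dimensional algebraic connectivity* $a_d(G)$ of Jordán and Tanigawa [JT] is the supremum of the gap over $p$. The number $a_1(G)$ is the second smallest Laplacian eigenvalue.

### Previous results

- For $n,m\ge2$, the graph $K_{n,m}$ is $d$-rigid, that is, $a_d(K_{n,m})>0$, exactly when $n,m\ge d+1$ and $n+m\ge\binom{d+2}2$ (Whiteley [W] and Raymond [R], after Bolker and Roth [BR]).
- Jung and Lew [JL] determined the stiffness spectrum of a blown-up framework. This gives lower bounds for blow-ups of graphs that are already $d$-rigid. They deduced $a_d(K_{n,m})\ge c_d\min\{n,m\}$ in the rigid range, with explicit constants only for $d\le3$.
- Every graph satisfies $a_d(G)\le a_1(G)$ [PMGA, LNPR2]. For $K_{n,m}$, taking the trace gives the upper bound $O(\min\{n,m\}/d)$.
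- Lower bounds on $a_d(G)$ in terms of a suitable vertex partition appear in [LNPR2, KLM1]. The theorems of [V, KLM2] on highly connected graphs and expanders establish rigidity without estimating the gap.

### New results

**Theorem 1.** *If $d+1\le n\le m$ and $n+m\ge\binom{d+2}2$, then*
$$\frac{n}{50(d+1)^2}\le a_d(K_{n,m})\le\frac{500\,m}{d^2}.$$

Thus the optimal constant in the Jung–Lew theorem is $\Theta(d^{-2})$. The upper bound holds however large $n$ is. It separates $K_{n,n}$ from the complete graph, where the order is $n/d$.

For $a:V\to\mathbb N$, the *blow-up* $G^{(a)}$ replaces each vertex $v$ by an independent set of $a(v)$ copies.

**Theorem 2.** *Let $G=(V,E)$ be any graph with $|V|\ge 2$.*

*(a) If $a(v)\ge(d+1)^2$ for all $v$, then $a_d(G^{(a)})\ge\dfrac{a_1(G^{(a)})}{800(d+1)^2}$.*

*(b) If $a_1(G)\ge Cd^2\log|V|$, then $a_d(G)\ge\dfrac{a_1(G)}{200(d+1)^2}$.*

No rigidity or regularity of $G$ is assumed. The graphs $K_{n,n}$ show that the factor $d^{-2}$ is optimal in both parts, and that parts of size of order $d^2$ are needed in (a). For $d\ge3$ the logarithm in (b) is also needed (Proposition 6.1).

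The upper bound in Theorem 1 cannot hold with $n$ in place of $m$.

**Theorem 3.** *Let $d+1\le n\le m$.*

*(a) If $m\ge3\cdot2^dn$, then $\dfrac n{76(d+1)}\le a_d(K_{n,m})\le\dfrac{8n}{3d}$.*

*(b) If $n\ge d^4$, then*
$$c\,\frac n{d^2}\min\Big\{d,\ \log\frac{2m}n\Big\}\le a_d(K_{n,m})\le C\,\frac n{d^2}\min\Big\{d,\ \log^2\frac{dm}n\Big\}.$$

We also obtain Conjecture 7.1 of [JL], with a constant independent of the number of parts.

**Corollary 4.** *Let $n=n_1+\dots+n_r\ge\binom{d+2}2$ and $\delta=n-\max_in_i\ge2d+2$. Then $a_d(K_{n_1,\dots,n_r})\ge\delta/(100(d+1)^2)$.*

*Proof.* Add the parts one at a time to the currently smaller of two sides. The final sizes differ by at most $\max_i n_i$, so both are at least $\delta/2$. Apply Theorem 1 to this spanning complete bipartite subgraph. ∎

Finally, Proposition 6.2 improves the upper bound of [LNPR1] on $a_d(K_n)$ for $n\gg d$.

Our absolute constants are not optimized. For $d=2,3$ and large $n,m$, the computer-assisted constants in [JL] are better than ours.

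## 2. Preliminaries

Write $\lambda$ for the gap and $D_v=\sum_{u\sim v}\theta_{uv}\theta_{uv}^{\top}$. A field supported at $v$ has energy $w_v^\top D_vw_v$. We use three standard facts.

**(P1)** If $\mathcal E(w)\ge\alpha\|w\|^2$ on a subspace of codimension at most $N$, then $\lambda\ge\alpha$. Every subspace $U$ of dimension greater than $N$ contains $w\ne0$ with $\mathcal E(w)\ge\lambda\|w\|^2$. By interlacing, every subspace $U$ satisfies $\lambda(\dim U-N)\le\operatorname{tr}(\mathcal E|_U)$.

**(P2)** Suppose $p(V)$ affinely spans $\mathbb R^d$. The *trivial motions* $v\mapsto Hp(v)+b$, with $H$ skew-symmetric, form an $N$-dimensional subspace $\mathcal T$ of the kernel. Hence $\mathcal E(w)\ge\lambda\operatorname{dist}(w,\mathcal T)^2$.

**(P3)** Adding edges cannot decrease the gap. The gap is therefore lower semicontinuous in $p$, so for upper bounds we may take $p$ generic.

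For $n,m\ge d+1$ we have $N\le d(n+m)/4$. Applying (P1) to the whole space gives
$$a_d(K_{n,m})\le\frac{2nm}{d(n+m)-N}\le\frac{8nm}{3d(n+m)}.\tag{1}$$

## 3. Lower bounds for $K_{n,m}$

We place clusters near the vertices of a simplex, following the rigid partitions of [LNPR2, KLM1]. In [KLM1] such partitions are used to reprove the rigidity of $K_{n,m}$. Our task is to choose the shape of the clusters so that the gap is as large as possible, up to a constant.

Let $z_1,\dots,z_k$ be a regular simplex with unit edges, and put $t_{ij}=z_i-z_j$. For fixed $i$, the vectors $t_{ij}$ form a basis whose Gram matrix has diagonal entries $1$ and off-diagonal entries $\frac12$. Hence
$$\Big|\sum_{j\ne i}c_jt_{ij}\Big|^2=\frac12\sum_j c_j^2+\frac12\Big(\sum_j c_j\Big)^2,\qquad\sum_{j\ne i}\langle t_{ij},\zeta\rangle^2\ge\frac12|\zeta|^2.\tag{2}$$

Partition the two sides as $A=\bigcup A_i$ and $B=\bigcup B_i$, and put $p(v)=z_i+\varepsilon q(v)$ on $A_i\cup B_i$. As $\varepsilon\to0$, the form converges to $\mathcal E=\mathcal E_{\rm out}+\mathcal E_{\rm in}$. In $\mathcal E_{\rm out}$, an edge between clusters $i\ne j$ has direction $\pm t_{ij}$. In $\mathcal E_{\rm in}$, an edge $xy$ inside a cluster has the direction of $q(x)-q(y)$. The gap of this limit form is at most $a_d(K_{n,m})$.

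**Lemma 3.1.** *Let $1\le\nu\le\mu$, $\nu\le|A_i|\le2\mu$ and $\mu\le|B_i|\le2\mu$. Suppose there is a tournament on $\{1,\dots,k\}$ such that, for all $i$ and all $\zeta\in\mathbb R^d$,*
$$\frac1{|A_i||B_i|}\sum_{x\in A_i,\,y\in B_i}\langle\theta_{xy},\zeta\rangle^2\ge\frac1k\sum_{j:\,i\to j}\langle t_{ij},\zeta\rangle^2.\tag{3}$$
*Then the limit form has gap greater than $\nu/(25k)$.*

*Proof.* Let $u_i$ and $v_i$ be the means of $w$ on $A_i$ and $B_i$, and let $\tilde w$ be $w$ minus these means. Put
$$\Phi=\mu\sum_{x\in A}|\tilde w_x|^2+\nu\sum_{y\in B}|\tilde w_y|^2,\quad P=\sum_{i\ne j}\langle t_{ij},u_i-v_j\rangle^2,\quad Q=\sum_{i\to j}\langle t_{ij},u_i-v_i\rangle^2,$$
where $P$ runs over ordered pairs. Expanding the squares and using (2) gives
$$\mathcal E_{\rm out}\ge\Phi/2+\nu\mu P.$$

Apply (3) to $\zeta=u_i-v_i=(w_x-w_y)-(\tilde w_x-\tilde w_y)$, and use $(a+b)^2\le3a^2+\frac32b^2$. The averages of $|\tilde w_x-\tilde w_y|^2$ over the sets $A_i\times B_i$ sum to at most $\Phi/(\nu\mu)$. Therefore
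$$\nu\mu Q\le3k(\mathcal E_{\rm in}+\Phi/2).$$

For each arc $i\to j$, require the four numbers
$$\langle t_{ij},v_j\rangle,\quad\langle t_{ij},u_i\rangle,\quad\langle t_{ij},v_i\rangle,\quad\langle t_{ij},u_j\rangle$$
to sum to zero. These are $N$ linear conditions. The four-vertex path has algebraic connectivity $2-\sqrt2>\frac12$, so the sum of squares of these numbers is at most twice the sum of their squared consecutive differences. Summing over the arcs and using (2), we get $\sum_i(|u_i|^2+|v_i|^2)\le4(P+Q)$. Consequently
$$\nu\|w\|^2\le\Phi+8\nu\mu(P+Q)\le(24k+2)\,\mathcal E(w).$$
Since $k\ge3$, the lemma follows from (P1). ∎

### Proof of the lower bound in Theorem 1

List $A$ and then $B$, and deal the vertices cyclically into clusters $1,\dots,k$. The size conditions of Lemma 3.1 hold with $\nu=\lfloor n/k\rfloor$ and $\mu=\lfloor m/k\rfloor$.

Orient $i\to i+l \pmod k$ for $1\le l<k/2$. If $k$ is even, also orient $i\to i+k/2$ for $i\le k/2$. Since $n+m\ge k(k+1)/2$, the out-degree $r$ of cluster $i$ satisfies
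$$1\le r\le\min\{k/2,\ |A_i|+|B_i|-1\}.$$

Consider the following $|A_i|+|B_i|-1$ functions on $A_i\cup B_i$:

- the indicator $f_1$ of $A_i$;
- for $1\le l<|A_i|$, the function equal to $\sqrt2\cos\big(\pi l(a-\frac12)/|A_i|\big)$ at the $a$-th vertex of $A_i$ and to $0$ on $B_i$;
- the analogous functions supported on $B_i$.

Their differences $f_l(x)-f_l(y)$ are bounded by $\sqrt2$ in absolute value, and are orthonormal for the uniform probability measure on $A_i\times B_i$. The first difference is identically $1$.

Let $f=(f_1,\dots,f_r)$. Choose an orthogonal $r\times r$ matrix $O$ with constant first column, with rows indexed by the out-neighbours of $i$. Set
$$q(v)=\sum_{j:\,i\to j}(Of(v))_j\,t_{ij}.$$
By (2),
$$0<|q(x)-q(y)|^2=\tfrac12|f(x)-f(y)|^2+\tfrac r2\le\tfrac{3r}2\le k.$$
By orthonormality, the average of $\langle q(x)-q(y),\zeta\rangle^2$ equals $\sum_{j:i\to j}\langle t_{ij},\zeta\rangle^2$. So (3) holds, and $a_d(K_{n,m})\ge\nu/(25k)\ge n/(50k^2)$. ∎

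Section 5 needs a version in which both sides occupy the same points.

**Lemma 3.2.** *Let $\kappa=1/(25k^2)$. There are a set $\Omega$ of size $M\le k^2$ and an affinely spanning map $p_0:\Omega\to\mathbb R^d$ with the following property. Give fields on $\Omega$ the norm $\|u\|^2=M^{-1}\sum_x|u_x|^2$, and let $\Pi$ be the orthogonal projection onto the trivial motions. Then*
$$\mathcal Q(u,v):=\frac1{M^2}\sum_{x,y\in\Omega}\langle\theta_{xy},u_x-v_y\rangle^2\ge\kappa\Big(\tfrac12\|\Pi(u-v)\|^2+\|\Pi^\perp u\|^2+\|\Pi^\perp v\|^2\Big).$$

*Proof.* Use the same tournament, and let $r=\lfloor k/2\rfloor$. Give $A_i$ and $B_i$ the same $2r$ offsets $q$: take $r$ copies of $0$, and $r$ of the vectors $t_{ij}$, including all those with $i\to j$. Each such direction occurs on at least $2r$ of the $4r^2$ pairs, so (3) holds.

For small $\varepsilon$ we obtain a framework of $K_{M,M}$, where $M=2rk$, with identical sides and gap at least $2r/(25k)=\kappa M$. By (P2),
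$$\mathcal Q(u,v)\ge\kappa\min_{\tau\text{ trivial}}\big(\|u-\tau\|^2+\|v-\tau\|^2\big).$$
The minimum is attained at $\tau=\Pi(u+v)/2$. ∎

### Proof of the lower bounds in Theorem 3

We show that, for every integer $1\le h\le d$,
$$m\ge2^{d/h}(n+2hk)\quad\Longrightarrow\quad a_d(K_{n,m})\ge\frac n{76hk}.\tag{4}$$

Index the clusters by $0,\dots,d$. Let $\nu=\lfloor n/k\rfloor$, and take $\nu\le|A_i|\le2\nu$. Let $m_0$ be the least multiple of $2h$ that is at least $\nu$, and put $m_i=2^{\lfloor i/h\rfloor}m_0$. Then $\sum_i m_i\le m$, so we may take $|B_i|=m_i$ for $i<d$ and $|B_d|\ge m_d$.

Since $\sum_{j<i}m_j<2hm_i$, there are disjoint sets $B_{ij}\subset B_i$, for $j<i$, of sizes $m_j/(2h)$. Put $q=t_{ij}$ on $B_{ij}$ and $q=0$ elsewhere.

Fix $j<i$, and let $f=\langle t_{ij},w\rangle$ on clusters $i$ and $j$. Write $E(S,T)=\sum_{x\in S,y\in T}(f_x-f_y)^2$, and set
$$E_1=E(A_j,B_i),\qquad E_2=E(A_i,B_{ij}),\qquad E_3=E(A_i,B_j).$$
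The limit energy is the sum of $\mathcal E_{ij}=E_1+E_2+E_3$ over all pairs $j<i$.

Require $f$ to have mean zero on $B_i$. Over all pairs, this is $N$ conditions. It gives $E_1\ge\nu\sum_{A_j\cup B_i}f^2$.

Let $[f]_S$ be the root mean square of $f$ on $S$, and let $b=|B_{ij}|$. Then $[f]_{B_{ij}}^2\le E_1/(\nu b)$. Minkowski's inequality gives $[f]_T\le[f]_S+\sqrt{E(S,T)/(|S||T|)}$. Applying it along $B_{ij},A_i,B_j$ shows that $[f]_{A_i}^2$ and $[f]_{B_j}^2$ are both at most $3\mathcal E_{ij}/(\nu b)$.

Since $|A_i|+|B_j|\le3m_j=6hb$, the sum of $f^2$ over the two clusters is at most $(1+18h)\mathcal E_{ij}/\nu$. Summing over pairs and using (2) gives $\|w\|^2\le38h\,\mathcal E(w)/\nu$. This proves (4).

For part (a), take $h=1$. For part (b), note that $2hk\le d^4\le n$. If $m\ge4n$, take $h=\lceil d/\log_2(m/2n)\rceil$. Otherwise use Theorem 1. ∎

## 4. Upper bounds for $K_{n,m}$

A bipartite framework on a quadric $z^\top Sz=1$ has the infinitesimal motion equal to $Sz$ on one side and $-Sz$ on the other [BR, W]. We correct these fields so that, on average over $S$, they have small energy in every configuration.

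### 4.1 Test fields

Take a generic framework with sides $A$ and $B$, each of size at least $d+1$, and identify vertices with points. Translate so that $B$ has centroid $0$. By genericity, no vertex is at $0$. Let $\Sigma=\sum_{y\in B}yy^\top$ have eigenvalues $0<\sigma_1\le\dots\le\sigma_d$ and orthonormal eigenvectors $e_1,\dots,e_d$.

To *normalize at $s$*, rescale the framework so that $\sigma_s=1$, and put
$$W=\operatorname{span}(e_1,\dots,e_s),\qquad\Gamma e_i=\max\{\sigma_i,1\}^{-1/2}e_i.$$
Thus $\Gamma$ is a contraction, equal to $I$ on $W$ and to $\Sigma^{-1/2}$ on $W^\perp$.

For a vertex $z$, write $Z=\Gamma z$ and $\hat Z=Z/|Z|$. For $x\in A$ and $y\in B$, let $\gamma$ be the angle between $X$ and $Y$. Then
$$\sum_{y\in B}YY^\top\preceq I,\qquad|x-y|\ge|X-Y|\ge\max\{|X|,|Y|\}\sin\gamma.\tag{5}$$
In particular, $\sum_{y\in B}|Y|^2\le d$.

For a symmetric matrix $S$, define
$$g^S_z=\pm\Gamma SZ,\qquad c^S_z=\pm\langle\hat Z,S\hat Z\rangle\,\Gamma Z,\qquad w^S=g^S-c^S,$$
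with sign $+$ on $A$ and $-$ on $B$.

**Lemma 4.1.** *If $S$ ranges over a Frobenius-orthonormal family, then $\sum_S\mathcal E(w^S)\le2|A|$, and $\sum_S|c^S_z|^2\le|Z|^2$ for each vertex $z$.*

*Proof.* Direct expansion gives
$$\langle w^S_x-w^S_y,x-y\rangle=\big(\langle\hat X,S\hat X\rangle-\langle\hat Y,S\hat Y\rangle\big)\langle X,Y\rangle.$$
By Bessel's inequality, the squares of the first factor sum to at most $\|\hat X\hat X^\top-\hat Y\hat Y^\top\|_F^2=2\sin^2\gamma$. By (5), the edge $xy$ therefore contributes at most $2\langle\hat X,Y\rangle^2$, and the sum over $y$ is at most $2$. The second claim follows from Bessel's inequality applied to $\hat Z\hat Z^\top$. ∎

**Lemma 4.2.** *The space $T_z=W\cap Z^\perp$ has dimension at least $s-1$, and*
$$\operatorname{tr}(D_z|_{T_z})\le|Z|^{-2}\sum_{z'\sim z}|Z'|^2.$$

*Proof.* For $\zeta\in T_z$ we have $\langle\zeta,z-z'\rangle=-\langle\zeta,Z'\rangle$. Over an orthonormal basis of $T_z$, the squares of these numbers sum to at most $|Z'|^2\sin^2\gamma$. Divide by $|z-z'|^2$ and use (5). ∎

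### 4.2 Proof of the upper bound in Theorem 1

For $d<300$, inequality (1) gives $a_d(K_{n,m})\le4m/(3d)\le400m/d^2$. So let $d\ge300$, and assume the gap $\lambda$ is positive.

**Choosing the sides.** Let $\Sigma_A=\sum_{x\in A}(x-\bar x)(x-\bar x)^\top$, where $\bar x$ is the centroid of $A$. Choose a basis that is orthonormal for the form $\Sigma$ and in which the form $\Sigma_A$ is diagonal, with entries $\alpha_i$. Exchanging $A$ and $B$ inverts the $\alpha_i$. We may therefore name the sides so that at least $d/2$ of the $\alpha_i$ are at least $1$. In either case $|A|\le m$.

Let $F_0$ be the span of the corresponding basis vectors. For $\xi\in F_0$, $\eta\in\mathbb R^d$ and $\beta\in\mathbb R$,
$$\begin{aligned}\sum_{x\in A}(\langle\xi-\eta,x\rangle-\beta)^2+\sum_{y\in B}(\langle\xi+\eta,y\rangle+\beta)^2
&\ge(\xi-\eta)^\top\Sigma_A(\xi-\eta)+(\xi+\eta)^\top\Sigma(\xi+\eta)\\&\ge2\,\xi^\top\Sigma\xi.\end{aligned}\tag{6}$$
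The last step holds coordinate by coordinate in the chosen basis. Thus the function $\pm\langle\xi,z\rangle$ has squared distance at least $2\xi^\top\Sigma\xi$ from the affine functions on $A\cup B$.

**Many fields are far from trivial.** Normalize at $s=\lceil d/4\rceil+1$. The space $F=F_0\cap W^\perp$ has dimension at least $d/4-2$. Let $\mathcal S$ consist of the matrices
$$S=\sum_{a=1}^s(f_ae_a^\top+e_af_a^\top),\qquad f_a\in\Gamma^{-1}F\subset W^\perp.$$
Then $\dim\mathcal S\ge(d/4+1)(d/4-2)$ and $\|S\|_F^2=2\sum_a|f_a|^2$.

For $a\le s$, the $e_a$-coordinate of $g^S$ is $\pm\langle\xi_a,z\rangle$, where $\xi_a=\Gamma f_a\in F$ and $\xi_a^\top\Sigma\xi_a=|f_a|^2$. Every coordinate of a trivial motion is affine, so (6) gives
$$\operatorname{dist}(g^S,\mathcal T)^2\ge\|S\|_F^2\qquad(S\in\mathcal S).\tag{7}$$

**Few vertices are far away.** Call $x\in A$ *far* if $|X|^2>8/\lambda$, and let $\ell$ be the number of far vertices. Apply (P1) to the direct sum of their spaces $T_x$. By Lemma 4.2,
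$$\lambda(\ell d/4-N)\le\ell d\lambda/8,$$
so $\ell\le4(d+1)$.

**Conclusion.** Restrict $\mathcal S$ by the conditions $\langle\hat X,S\hat X\rangle=0$ for all far $x$. Let $r$ be the dimension of the resulting space. For $S$ in this space, $c^S$ vanishes at the far vertices. If also $\|S\|_F=1$, then (7) and (P2) give
$$1\le2\mathcal E(w^S)/\lambda+2\|c^S\|^2.$$
Sum over an orthonormal basis and apply Lemma 4.1:
$$r\le\frac{4|A|}\lambda+2\Big(d+\frac{8|A|}\lambda\Big)\le\frac{20m}\lambda+2d.$$
For $d\ge300$ we have $r-2d\ge\frac{d^2}{16}-\frac{25d}4-6\ge\frac{d^2}{25}$. Hence $\lambda\le500m/d^2$. ∎

### 4.3 Proof of the upper bounds in Theorem 3

The bound $8n/(3d)$ follows from (1). It remains to prove the logarithmic bound for $d^4\le n\le m$. Take a generic framework with $|A|=n$ and $|B|=m$. We may assume $\lambda\ge2n/d^2\ge2N$.

**Step 1: deleting weak vertices.** By (P1), at most $N$ vertices on each side have $\lambda_{\min}(D_v)<\lambda$. Delete them. Each remaining vertex loses at most $N$ neighbours.

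Extend a field on the remaining vertices by zero. This preserves orthogonality to the trivial motions and adds at most $N\|w\|^2$ to the energy. So, with $\Lambda=\lambda/2$, the remaining framework has gap at least $\Lambda$ and satisfies $D_v\succeq\Lambda I$ for all $v$.

We now apply Section 4.1 to this framework. Put $R=m/\Lambda$. Since $\Lambda\le n$, we have $1\le R\le d^2m/n$.

**Step 2: the top eigenvalues of $\Sigma$ are not too spread out.** Normalize at $s=\lceil3d/4\rceil$. We claim that $\sigma_d\le6000R^5$.

Since $s-1\ge d/2$, Lemma 4.2 gives $|X|^2\le2/\Lambda$ on $A$. A second application gives $|Y|^2\le2m/\Lambda^2$ on $B$. Hence the $W$-component of every edge vector has length at most $\beta=3\sqrt m/\Lambda$.

Divide the interval spanned by the values $\langle e_d,z\rangle$ into $J=\lceil8R\rceil\le9R$ intervals of equal length $\ell$. This interval contains $0$, so $\sigma_d\le m(J\ell)^2$. One of the corresponding open slabs contains at most $2m/J\le\Lambda/4$ vertices. Let $V_1$ and $V_2$ be the nonempty sets of vertices on its two sides.

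Suppose $\ell^2\ge8R\beta^2$. Then the direction of each edge between $V_1$ and $V_2$ has $W$-component of squared length at most $1/(8R)$. For a $W$-valued field $w$ supported on $V_1\cup V_2$, the edges inside neither $V_1$ nor $V_2$ therefore contribute at most
$$\Big(\frac\Lambda4+\frac{2m}{8R}\Big)\|w\|^2=\frac\Lambda2\|w\|^2\tag{8}$$
to the energy.

Apply (8) to fields supported at one vertex. Since $D_v\succeq\Lambda I$, the projection $\pi_WV_i$ must affinely span $W$. Now consider the fields equal to $H_i\pi_Wz+b_i$ on $V_i$ for $i=1,2$, and zero elsewhere, where $H_i$ is skew-symmetric on $W$ and $b_i\in W$. They form a space of dimension $s(s+1)>N$, and their energy is bounded by (8). This contradicts (P1).

Hence $\sigma_d\le m\cdot81R^2\cdot8R\beta^2\le6000R^5$, as claimed.

**Step 3: testing on comparable eigenvalues.** By Step 2 and the pigeonhole principle, some $b\ge cd/\log(dm/n)$ consecutive eigenvalues of $\Sigma$ lie within a factor $2$ of each other. Normalize at the first of them, and let $U$ be the span of their eigenvectors. Let $S$ range over an orthonormal basis of the symmetric matrices supported on $U$.

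On $U$ we have $\Sigma\succeq I$ and $\Gamma\succeq2^{-1/2}I$. For every skew-symmetric $H$ and every vector $b_0$,
$$\sum_{y\in B}|\Gamma S\Gamma y+Hy+b_0|^2\ge\|\Gamma S\Gamma+\pi_UH\pi_U\|_F^2\ge\|\Gamma S\Gamma\|_F^2\ge\tfrac14.$$
Also,
$$\sum_S\sum_{y\in B}|c_y^S|^2\le\sum_{y\in B}|\pi_U\hat Y|^4|Y|^2\le\sum_{y\in B}|\pi_UY|^2\le b.$$
Argue as at the end of Section 4.2, measuring distances on $B$ only. This gives $b^2/8\le4n/\Lambda+2b$. If $b\ge32$, then $\Lambda\le64n/b^2$. Otherwise $\Lambda\le n\le1024n/b^2$. Both cases give the stated bound. ∎

## 5. Blow-ups and arbitrary graphs

A *weighted framework* has masses $\rho_v>0$, with
$$\mathcal E(w)=\sum_{uv\in E}\rho_u\rho_v\langle\theta_{uv},w_u-w_v\rangle^2,\quad\|w\|^2=\sum_v\rho_v|w_v|^2,\quad D_v=\sum_{u\sim v}\rho_u\theta_{uv}\theta_{uv}^\top.$$
Eigenvalues of $\mathcal E$ are taken relative to this norm. The *robust gap* $\lambda^*$ is the minimum of the gap and of all the numbers $\lambda_{\min}(D_v)$.

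For integer masses, [JL, Theorem 1.1] states that the spectrum of the blown-up framework consists of the spectrum of $\mathcal E$, together with $\rho_v-1$ copies of the spectrum of each $D_v$. Its gap is therefore at least $\lambda^*$.

**Lemma 5.1.** *Take $\Omega$ from Lemma 3.2, and let $a:V\to\mathbb N$. On $V\times\Omega$, join $(u,x)$ to $(v,y)$ whenever $uv\in E$. Give $(v,x)$ position $p_0(x)$ and mass $a(v)/M$. Then $\lambda^*\ge a_1(G^{(a)})/(100k^2)$.*

*Proof.* Put $\alpha=a_1(G^{(a)})$. The minimum degree of $G^{(a)}$ is at least $\alpha/2$, as one sees by testing the Laplacian on a centred vertex indicator.

A field on $V\times\Omega$ is a family $(w_v)$ of fields on $\Omega$. Its energy is $\sum_{uv\in E}a(u)a(v)\mathcal Q(w_u,w_v)$, and its squared norm is $\sum_va(v)\|w_v\|^2$. Impose the $N$ conditions $\sum_va(v)\Pi w_v=0$. By Lemma 3.2 and the definition of $\alpha$,
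$$\mathcal E(w)\ge\frac{\kappa\alpha}2\sum_va(v)\big(\|\Pi w_v\|^2+\|\Pi^\perp w_v\|^2\big).$$

Finally, $\mathcal Q(u,0)\ge\frac\kappa2\|u\|^2$ implies $M^{-1}\sum_y\theta_{xy}\theta_{xy}^\top\succeq\frac\kappa2I$ for each $x$. Hence $D_{(v,x)}\succeq\frac{\kappa\alpha}4I$. ∎

**Proof of Theorem 2(a).** The masses in Lemma 5.1 are at least $1$. Round them up or down to integers, preserving their sum over each fibre $\{v\}\times\Omega$. Each mass changes by a factor in $[\frac12,2]$, so $\lambda^*$ decreases by a factor of at most $8$. Blowing up gives a framework of $G^{(a)}$. ∎

For part (b), we select one random point from each fibre. Related vertex-sampling arguments appear in [BRT, CKL]. The latter also uses Schur complements and matrix martingales.

We use Tropp's matrix Chernoff method [T1, T2]. Let $X_i$ be a finite adapted sequence of $L\times L$ matrices with $0\preceq X_i\preceq I$, and put $\bar X=\sum_i\mathbb E[X_i\mid\text{past}]$. Lieb's concavity theorem and the bound $\log\mathbb Ee^{\vartheta X}\preceq(e^\vartheta-1)\mathbb EX$ give
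$$\mathbb E\operatorname{tr}\exp\Big(\vartheta\sum_iX_i-(e^\vartheta-1)\bar X\Big)\le L\qquad(\vartheta\in\mathbb R).$$
Take $\vartheta=\pm\varepsilon$ with $0<\varepsilon\le1$, and apply Markov's inequality. Each of the two inequalities
$$(1-\varepsilon)\bar X-\frac t\varepsilon I\ \preceq\ \sum_iX_i\ \preceq\ (1+\varepsilon)\bar X+\frac t\varepsilon I\tag{9}$$
then fails with probability at most $Le^{-t}$.

**Lemma 5.2.** *If $a_1(G)\ge120\log(3|V|)$, then $G$ has a $60$-colourable spanning subgraph $G'$ with $a_1(G')\ge\frac34a_1(G)$.*

*Proof.* Put $t=\log(3|V|)$. All degrees are at least $60t$. Order the vertices and colour them independently and uniformly with $60$ colours. Let $M_u$ be the set of earlier neighbours of $u$ that have the same colour as $u$.

For $f:V\to\mathbb R$, let $\bar f_u$ be the mean of $f$ over all neighbours of $u$. Then
$$\sum_{v\sim u}(f_u-f_v)^2=\deg(u)(f_u-\bar f_u)^2+\sum_{v\sim u}(f_v-\bar f_u)^2.\tag{10}$$
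The form $X_u(f)=\sum_{v\in M_u}(f_v-\bar f_u)^2$ is at most $\|f\|^2$. Given the earlier colours, its expectation is at most $\frac1{60}\sum_{v\sim u}(f_v-\bar f_u)^2$.

Apply (9) with $\varepsilon=1$ to $\sum_uX_u$ and to each binomial variable $|M_u|$. With positive probability,
$$|M_u|\le\tfrac3{60}\deg(u)\ \text{ for all }u,\qquad\sum_uX_u(f)\le\tfrac2{60}\sum_u\sum_{v\sim u}(f_v-\bar f_u)^2+t\|f\|^2\ \text{ for all }f.$$
By (10), the monochromatic edges then have Laplacian form at most
$$2\sum_u|M_u|(f_u-\bar f_u)^2+2\sum_uX_u(f)\le\tfrac15\sum_{uv\in E}(f_u-f_v)^2+2t\|f\|^2.$$
Deleting them leaves $a_1(G')\ge\frac45a_1(G)-2t\ge\frac34a_1(G)$. ∎

**Lemma 5.3.** *Consider a weighted framework with at most $L$ vertices. Let $J$ be an independent set, partitioned into fibres of total mass $1$ each. Let $0<\varepsilon\le\frac16$ and $t=\log(4dL)$, and suppose $\lambda^*\ge\lambda\ge4t/\varepsilon^3$. Then one can keep a single vertex from each fibre, with mass $1$, so that the new robust gap is at least $(1-3\varepsilon)\lambda$.*

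*Proof.* Let $U$ be the complement of $J$. Let $w$ be a field on $U$, with weighted norm $\|w\|$, and let $\mathcal E_U(w)$ be the energy of the edges inside $U$. For $x\in J$ and $\zeta\in\mathbb R^d$, write
$$q_x(w,\zeta)=\sum_{u\sim x}\rho_u\langle\theta_{ux},w_u-\zeta\rangle^2=q_x(w,0)-2\langle b_x,\zeta\rangle+\zeta^\top D_x\zeta,$$
where $b_x$ is linear in $w$. For $0<\alpha<\lambda$,
$$\min_\zeta\big(q_x(w,\zeta)-\alpha|\zeta|^2\big)=S_x(w)-R_x^\alpha(w),$$
where
$$S_x=q_x(w,0)-b_x^\top D_x^{-1}b_x,\qquad R_x^\alpha=\alpha\,b_x^\top D_x^{-1}(D_x-\alpha I)^{-1}b_x.$$
Since $q_x\ge0$ and $q_x(w,0)\le\|w\|^2$, we have
$$0\le S_x\le\|w\|^2,\qquad0\le R^\alpha_x\le\frac\alpha{\lambda-\alpha}\|w\|^2.$$
Moreover, $R_x^\alpha/\alpha$ is nondecreasing in $\alpha$.

Take $\alpha=(1-\varepsilon)\lambda$ and $\beta=\frac{1-\varepsilon}{1+\varepsilon}\alpha\ge(1-3\varepsilon)\lambda$. The form $\mathcal E-\alpha\|\cdot\|^2$ has at most $N$ negative eigenvalues. The same therefore holds for its Schur complement
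$$\Psi(w)=\mathcal E_U(w)+\sum_{x\in J}\rho_x(S_x-R_x^\alpha)-\alpha\|w\|^2.$$

Independently in each fibre, select $x$ with probability $\rho_x$. Call the selected set $J'$, and let $D'_u$ be the new local matrices. Apply (9) to the forms $S_x$, to the forms $\varepsilon R_x^\alpha$, and to the contributions of the fibres to each $D'_u$. With probability at least $1-3dLe^{-t}>0$, all of the following hold:
$$\sum_{J'}S_x\ge(1-\varepsilon)\sum_J\rho_xS_x-\frac t\varepsilon\|w\|^2,\qquad\sum_{J'}R^\alpha_x\le(1+\varepsilon)\sum_J\rho_xR^\alpha_x+\frac t{\varepsilon^2}\|w\|^2,$$
$$D'_u\succeq(1-\varepsilon)D_u-\frac t\varepsilon I\succeq(1-2\varepsilon)\lambda I\qquad(u\in U).$$
The local matrices at the vertices of $J'$ are unchanged.

We have $R_x^\beta\le\frac{1-\varepsilon}{1+\varepsilon}R_x^\alpha$ and $(1-\varepsilon)\alpha-\beta=\varepsilon\beta$. So every extension $w'$ of $w$ to the new framework satisfies
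$$\mathcal E'(w')-\beta\|w'\|^2\ge\mathcal E_U(w)+\sum_{J'}(S_x-R_x^\beta)-\beta\|w\|^2\ge(1-\varepsilon)\Psi(w)+\Big(\varepsilon\beta-\frac{2t}{\varepsilon^2}\Big)\|w\|^2.$$
The last coefficient is nonnegative because $\beta\ge\lambda/2$. Also, $\Psi\ge0$ on a subspace of codimension at most $N$. Hence the new gap is at least $\beta$. ∎

**Proof of Theorem 2(b).** Take $G'$ from Lemma 5.2. Lemma 5.1, applied to $G'$ with $a\equiv1$, gives a weighted framework with fibres of mass $1$ and
$$\lambda^*\ge\tfrac34\,a_1(G)/(100k^2).$$

Apply Lemma 5.3 to the fibres over each of the $60$ colour classes in turn, with $\varepsilon=1/600$ and $L=k^2|V|$. The total loss factor is $(1-3\varepsilon)^{60}\ge0.7$. For large $C$ we have $|V|\ge a_1(G)\ge k^2$, so $\log(4dL)=O(\log|V|)$ and the hypothesis of the lemma holds at every step.

The result is an unweighted framework of $G'$ with gap at least $a_1(G)/(200k^2)$. Now restore the deleted edges and use (P3). ∎

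## 6. Two complements

**Proposition 6.1.** *Let $d\ge3$ and $\eta>0$. There are $c=c(d,\eta)>0$ and arbitrarily large graphs with $a_1(G)\ge c\log|V|$ and $a_d(G)\le\eta\,a_1(G)$.*

*Proof.* Fix an integer $r\ge2$ and $\varepsilon>0$. We claim that there is an integer $C_0\ge2r$ with the following property. Any $C_0\ell$ generic points contain disjoint $\ell$-sets $X_1,\dots,X_r$ such that all unit directions between different sets are within $\varepsilon$ of $\pm e$, for a single unit vector $e$.

To see this, take a finite set of rational linear functionals whose signs determine a unit vector to within $\varepsilon$. A sufficiently fine net will do. Split the points into a large constant number of equal groups. For each pair of groups and each functional, compare medians and keep at least half of each group so that the functional separates them. Each pair of groups now has a single sign pattern, and Ramsey's theorem proves the claim.

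Let $|A|=C_0\ell$ and $K=r\ell\ge4$. For each $K$-subset of $A$, add $N+1$ new vertices with exactly that neighbourhood. Call the set of new vertices $B$. Then $\log|V|=O_{d,r,\varepsilon}(K)$, and the vertices of $A$ have a common degree $\Delta\ge K$.

Suppose $f$ sums to zero on $A$. By symmetry, $\sum_{y\in B}(\sum_{x\sim y}f_x)^2\le\Delta\sum_Af_x^2$. For each $y\in B$,
$$\sum_{x\sim y}(f_x-f_y)^2\ge\sum_{x\sim y}f_x^2-\frac2K\Big(\sum_{x\sim y}f_x\Big)^2+\frac K2f_y^2.$$
Summing over $y$ gives $a_1(G)\ge K/2$.

In a generic framework, let $y$ have neighbourhood $X_1\cup\dots\cup X_r$ as in the claim. Let $x_0\in X_i$ be its nearest neighbour. Since $d\ge3$, there is a unit vector $\zeta$ orthogonal to $e$ and to $y-x_0$. For every neighbour $x\notin X_i$,
$$|\langle\zeta,y-x\rangle|\le\varepsilon|x_0-x|\le2\varepsilon|y-x|.$$
Hence $\zeta^\top D_y\zeta\le K(1/r+4\varepsilon^2)$. There are $N+1$ such vertices $y$, and they are pairwise nonadjacent. By (P1), $a_d(G)\le K(1/r+4\varepsilon^2)$. Choose $r$ and $\varepsilon$ so that $1/r+4\varepsilon^2\le\eta/2$. ∎

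For complete graphs and $d\ge3$, the bounds of [LNPR1, LNPR2] are
$$\frac12\Big\lfloor\frac nd\Big\rfloor\le a_d(K_n)\le\frac{2n}{3(d-1)}+\frac13,$$
and the lower bound is conjectured in [LNPR2] to be essentially tight. The next result shows that it is asymptotically tight when $d\to\infty$ and $n/d\to\infty$.

**Proposition 6.2.** *For $n\ge9d$, we have $a_d(K_n)\le\big(1+C\sqrt{d/n}\big)\dfrac n{2(d-1)}$.*

*Proof.* Let $V'$ be a set of at least two vertices of a generic framework. Translate its centroid to $0$, let $x\in V'$ be farthest from $0$, and rescale so that $|x|=1$. For $y\in V'\setminus\{x\}$ we have $|x-y|^2\le2(1-\langle x,y\rangle)$, so
$$\langle x,\theta_{xy}\rangle^2\ge(1-\langle x,y\rangle)/2.$$
Summing over $y$ gives $x^\top D_xx\ge|V'|/2$. Thus $D_x$ has trace at most $n-|V'|/2$ on a subspace of dimension $d-1$.

Start with $V'=V$ and repeat this $\ell=\lceil\sqrt{nd}\,\rceil$ times, removing $x$ from $V'$ each time. Applying (P1) to the direct sum of the resulting subspaces gives
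$$\lambda\big(\ell(d-1)-N\big)\le\ell(n+\ell)/2.$$
Since $N/(\ell(d-1))\le\frac32\sqrt{d/n}\le\frac12$, the bound follows. ∎

Two questions remain open. The first is the exact logarithmic factor in Theorem 3(b). The second is whether the threshold $d^2\log|V|$ in Theorem 2(b) can be lowered when $d$ and $|V|$ both grow.
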